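# Quantum F-polynomials by linear mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tran's theorem that quantum F-polynomials exist, for all skew-symmetrizable exchange matrices, coefficients and compatible quantizations. We fix a cluster variable and move the seed in which it is expanded. Its Laurent coefficients then change by a linear rule that involves neither the frozen rows nor the quantization matrix, and the theorem follows by one induction. We also prove the quantum Laurent phenomenon, so the only input from cluster theory is the definition of mutation.

## 1. The theorem and earlier proofs

Put $v=q^{1/2}$, $K=\mathbb Z[v^{\pm1}]$ and $\mathbb N=\{0,1,2,\dots\}$. Write $[r]_+=\max(r,0)$, applied coordinatewise to vectors. Fix a vertex $t_0$ of the labelled $n$-regular tree, an $n\times n$ integer matrix $B^0=(b^0_{il})$, and a diagonal matrix $D$ with positive integer entries $d_i$ such that $DB^0$ is skew-symmetric.

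A *pattern* means a quantum cluster pattern $s\mapsto(M_s,\tilde B_s)$ in the sense of Berenstein and Zelevinsky [BZ], with $m\times n$ exchange matrices for some $m\ge n$, such that

$$\tilde B_{t_0}\text{ has top block }B^0,\qquad \tilde B_{t_0}^{T}\Lambda_{t_0}=(D\mid 0).$$

Here $\Lambda_s$ is the skew-symmetric form of the toric frame $M_s$. The elements $M_s(c)$, $c\in\mathbb Z^m$, form a $K$-basis of a quantum torus $\mathcal T_s$ inside the ambient skew field, and

$$M_s(c)M_s(c')=v^{\Lambda_s(c,c')}M_s(c+c'). \tag{1}$$

The variables at $s$ are $X_{i;s}=M_s(e_i)$. Those with $i>n$ are frozen.

A pattern is *principal* if $\tilde B_{t_0}=\binom{B^0}{I}$. Principal patterns exist: take $\Lambda_{t_0}=\left(\begin{smallmatrix}0&-D\\ D&-DB^0\end{smallmatrix}\right)$.

Let $x_{j;t}$ be the commutative cluster variable for the same initial matrix, written in initial variables $x_1,\dots,x_m$. Put

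$$\hat y_i=x^{\tilde B_{t_0}e_i},\qquad \hat Y_i=M_{t_0}(\tilde B_{t_0}e_i)\qquad(1\le i\le n).$$

We recall three definitions from [FZ4] and [T]. The proof will also show that these objects exist.

- The classical F-polynomial $F^{\rm cl}_{j;t}(u)$ is obtained from the principal $x_{j;t}$ by setting $x_i=1$ and $x_{n+i}=u_i$ for $i\le n$.
- The g-vector $g_{j;t}\in\mathbb Z^n$ is the degree of the principal $x_{j;t}$, where $\deg x_i=e_i$ and $\deg x_{n+i}=-B^0e_i$.
- For any $\tilde B_{t_0}$, the extended g-vector $\tilde g_{j;t}\in\mathbb Z^m$ is the unique vector with $x_{j;t}=F^{\rm cl}_{j;t}(\hat y)\,x^{\tilde g_{j;t}}$.

Finally, let $Z_1,\dots,Z_n$ be variables subject to $Z_iZ_l=q^{d_ib^0_{il}}Z_lZ_i$.

**Theorem.** *For each $j\le n$ and each vertex $t$ there is a polynomial $F_{j;t}$ in $Z_1,\dots,Z_n$ over $K$, depending only on $B^0,D,t_0,j,t$, with the following properties.*

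1. *In every principal pattern, $X_{j;t}=F_{j;t}(\hat Y)\,M_{t_0}(g_{j;t},0)$. This equation, in any one principal pattern, determines $F_{j;t}$.*
2. *In every pattern, $X_{j;t}=F_{j;t}(\hat Y)\,M_{t_0}(\tilde g_{j;t})$.*
3. *Setting $v=1$ and $Z_i=u_i$ in $F_{j;t}$ gives $F^{\rm cl}_{j;t}$.*

This is Tran's main theorem [T, Theorem 5.3] in its sharp form. Her part 2 allows an extra factor $q^{\lambda_{j;t}}$. She removes it in [T, Theorem 6.1] under the hypothesis that classical F-polynomials have nonzero constant term. That hypothesis was later proved in general by Gross, Hacking, Keel and Kontsevich [GHKK].

### Earlier proofs

I know of two approaches in full generality.

- Tran fixes the initial seed and mutates the variable, so $F_{j;t}$ first appears as a noncommutative fraction. Her proof uses the classical separation formula, a recurrence for extended g-vectors, the mutation rule for quantum $\hat Y$-variables, and further recurrences controlling powers of $q$. Polynomiality then follows from the quantum Laurent phenomenon and two Newton polytope arguments.
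- Fu, Peng and Ye [FPY], who treat generalized quantum cluster algebras, use the Fock–Goncharov decomposition and a product formula of Gupta type. See also [N] for this decomposition. Their route rests on tropical duality and on sign-coherence of c-vectors [GHKK].

Representation theory gives finer information for restricted classes of matrices, such as positivity in the skew-symmetric case [D].

### What is new

The contribution is the proof. Given the Laurent phenomenon, which Tran also cites, the whole argument is Section 3. It defines the coefficients of $F_{j;t}$ by a linear recursion whose independence of the pattern is evident.

No F-polynomials are multiplied or divided, and the factor $q^{\lambda_{j;t}}$ never arises. We use no classical separation formula, $\hat Y$-mutation, Newton polytope, tropical duality or sign-coherence. Section 4 proves the Laurent phenomenon itself, independently of Section 3.

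Several ingredients have precedents.

- Lemma 1 is a coefficientwise form of Fock and Goncharov's description of mutation [FG].
- Classical expansions in generalized binomial coefficients, obtained using sign-coherence, appear in [G, LMN].
- Qin [Q, §3] deduces expansions of the form (8) from Tran's theorem. We go in the opposite direction.
- The absence of frozen variables from denominators is known; see [FZ2, Proposition 11.2] and [GY, Theorem 2.15].
- Section 4 follows the caterpillar induction of [FZ1], which was adapted to the quantum case in [GY]. We carry out its coprimality step with a grading.

## 2. The definition of mutation

For $r\in\mathbb Z$ and $p\in\mathbb N$, the Gaussian binomial coefficient is

$$\binom rp_w=\prod_{i=1}^{p}\frac{w^{r-i+1}-w^{-r+i-1}}{w^i-w^{-i}}\in\mathbb Z[w^{\pm1}].$$

It is invariant under $w\mapsto w^{-1}$ and vanishes when $0\le r<p$. The $q$-Vandermonde identity states that, for all $r,r'\in\mathbb Z$,

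$$\binom{r+r'}{N}_w=\sum_{p+p'=N}w^{p'r-pr'}\binom rp_w\binom{r'}{p'}_w. \tag{2}$$

For $r,r'\ge0$, it follows by splitting the product in the $q$-binomial formula $\prod_{i=0}^{r-1}(1+w^{r-1-2i}x)=\sum_p\binom rp_wx^p$. It extends to all integers because both sides are Laurent polynomials in $w^r,w^{r'}$ over $\mathbb Q(w)$.

Let $s,s'$ be joined by an edge labelled $k$. Use unprimed letters for the data at $s$ and primed letters for the data at $s'$. Let $b_1,\dots,b_n$ be the columns of $\tilde B=(b_{il})$. For a sign $\varepsilon=\pm1$, define linear maps $E$ of $\mathbb Z^m$ and $P$ of $\mathbb Z^n$ by

$$Ec=c+c_k\big([-\varepsilon b_k]_+-2e_k\big),\qquad Pa=a+\Big(\sum_{i=1}^n[\varepsilon b_{ki}]_+a_i-2a_k\Big)e_k .$$

Mutation is defined by

$$E\tilde B'=\tilde BP,\qquad \Lambda'(c,c')=\Lambda(Ec,Ec'), \tag{3}$$

$$M'(c)=\sum_{p\ge0}\binom{c_k}{p}_{v^{d_k}}M(Ec+p\varepsilon b_k)\qquad\text{for }c_k\ge0, \tag{4}$$

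and $M'(-c)=M'(c)^{-1}$. In particular, $X'_i=X_i$ for $i\ne k$, and

$$X'_k=M(-e_k+[b_k]_+)+M(-e_k+[-b_k]_+). \tag{5}$$

We take from [BZ, §§3–4] only the facts that make patterns well defined: mutation yields a quantum seed, is independent of $\varepsilon$, is involutive, and preserves the equation $\tilde B^T\Lambda=(D\mid0)$. Thus at every vertex

$$\Lambda(b_i,c)=d_ic_i\qquad(i\le n,\ c\in\mathbb Z^m). \tag{6}$$

It follows that the columns of $\tilde B$ are linearly independent and that $d_ib_{il}=-d_lb_{li}$ for $i,l\le n$. By (3), the top block $B_s$ of $\tilde B_s$ is the same in all patterns. Hence so is $P$.

## 3. Proof of the theorem

We use the following result of [BZ], which is proved in Section 4.

**Laurent phenomenon.** *For all $j,s,t$, we have $X_{j;t}\in\mathcal T_s$.*

The first step is to remove the restriction $c_k\ge0$ from (4).

**Lemma 1.** *Suppose that $z=\sum_cz_cM'(c)\in\mathcal T'$ also lies in $\mathcal T$. Then, for either sign $\varepsilon$, its expansion in $\mathcal T$ is obtained by collecting terms in the formal sum*

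$$\sum_cz_c\sum_{p\ge0}\binom{c_k}{p}_{v^{d_k}}M(Ec+p\varepsilon b_k). \tag{7}$$

*Proof.* Consider the formal $K$-linear combinations of the $M(c)$ that are supported on finitely many rays $c+\mathbb N\varepsilon b_k$. Under (1) they form a ring $\widehat{\mathcal T}\supset\mathcal T$. Formula (7) defines a $K$-linear map $\varphi:\mathcal T'\to\widehat{\mathcal T}$.

Since $(Ec)_k=-c_k$, equations (3) and (6) give

$$\Lambda(Ec+p\varepsilon b_k,\;Ec'+p'\varepsilon b_k)=\Lambda'(c,c')+\varepsilon d_k\,(p'c_k-pc'_k).$$

So (2), with $w=v^{\varepsilon d_k}$, says that $\varphi$ is a ring homomorphism.

Take $U=M'(re_k)$, with $r\ge0$ so large that $zU$ involves only monomials $M'(c)$ with $c_k\ge0$. By (4), $\varphi(U)=U$ and $\varphi(zU)=zU$. Hence $\varphi(z)U=zU$ in $\widehat{\mathcal T}$. There $U$ has the inverse $\varphi(U^{-1})$, so $\varphi(z)=z$. ∎

**Proposition 2.** *Fix $j\le n$ and $t$. For each vertex $s$ there are a vector $\gamma\in\mathbb Z^n$ and a finitely supported family $(f_a)_{a\in\mathbb Z^n}$ in $K$, both independent of the pattern, such that in every pattern*

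$$X_{j;t}=\sum_af_a\,M_s(h+\tilde B_sa). \tag{8}$$

*Here $h\in\mathbb Z^m$ depends on the pattern only through $\tilde B_{t_0}$, and its first $n$ coordinates are $\gamma$. Moreover, if $f_a\neq0$, then $(h+\tilde B_sa)_i\ge0$ for all $i>n$.*

*Proof.* We use induction on the distance from $s$ to $t$. For $s=t$, take the single term $M_t(e_j)$.

Otherwise, let $s'$ be the neighbour of $s$ towards $t$, let $k$ label their edge, and let $\gamma',f',h'$ be the data at $s'$. By the Laurent phenomenon, Lemma 1 applies to $X_{j;t}$. Use it with $\varepsilon=1$. For $c=h'+\tilde B'a'$ we have, by (3),

$$c_k=(\gamma'+B_{s'}a')_k,\qquad Ec+pb_k=Eh'+\tilde B(Pa'+pe_k).$$

So (8) holds with $h=Eh'$ and

$$f_a=\sum_{\substack{a'\in\mathbb Z^n,\ p\ge0\\ Pa'+pe_k=a}}\binom{(\gamma'+B_{s'}a')_k}{p}_{v^{d_k}}f'_{a'}. \tag{9}$$

The first $n$ coordinates of $h$ are $\gamma=\gamma'+\gamma'_k([-B_se_k]_+-2e_k)$. Neither this expression nor (9) depends on the pattern. The exponents $h+\tilde Ba$ are distinct, so the $f_a$ are Laurent coefficients of $X_{j;t}$, and only finitely many are nonzero.

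For the last assertion, fix a pattern and $i>n$. Apply Lemma 1 again, now choosing $\varepsilon$ so that $\varepsilon b_{ik}\ge0$. For every exponent $c$ occurring at $s'$,

$$(Ec+p\varepsilon b_k)_i=c_i+p\varepsilon b_{ik}\ge c_i\ge0 .$$

Hence every exponent occurring at $s$ has nonnegative $i$th coordinate. ∎

**Proof of the theorem.** Take $s=t_0$ in Proposition 2 and drop this subscript. For principal patterns, $h=(\gamma,\eta)$ with a single vector $\eta\in\mathbb Z^n$. In every pattern, reindex (8) using

$$h+\tilde Ba=(h-\tilde B\eta)+\tilde B(a+\eta).$$

The new coefficients $f_a$ are still independent of the pattern, and the new $h$ always begins with $g=\gamma-B^0\eta$. In a principal pattern we now have $h=(g,0)$, so the frozen coordinates of $h+\tilde Ba$ are $a$. Therefore $f_a=0$ unless $a\in\mathbb N^n$.

*The polynomial.* Put $Z^a=v^{-\sum_{i<l}d_ib^0_{il}a_ia_l}Z_1^{a_1}\cdots Z_n^{a_n}$. By (1) and (6), substituting $\hat Y$ for $Z$ sends $Z^a$ to $M(\tilde Ba)$, and

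$$M(\tilde Ba)M(h)=v^{a^TDg}M(h+\tilde Ba).$$

Define

$$F_{j;t}=\sum_{a\in\mathbb N^n}v^{-a^TDg}f_a\,Z^a .$$

Then (8) reads $X_{j;t}=F_{j;t}(\hat Y)M(h)$ in every pattern. This equation determines $F_{j;t}$, because the $M(\tilde Ba)$ are linearly independent.

*Identification with the classical data.* Consider the ring homomorphism $\mathcal T_{t_0}\to\mathbb Z[x_1^{\pm1},\dots,x_m^{\pm1}]$ given by $v\mapsto1$ and $M(c)\mapsto x^c$. At any edge, (5) multiplied by $X_k$ is a polynomial relation among variables that all lie in $\mathcal T_{t_0}$. Its image is the classical exchange relation. By induction along the tree, $X_{j;t}$ therefore maps to $x_{j;t}$. So (8) gives

$$x_{j;t}=x^h\sum_af_a(1)\,\hat y^{\,a}. \tag{10}$$

In the principal case, $h=(g,0)$ and each $\hat y_i$ has degree zero, so $g=g_{j;t}$. This proves part 1. Setting $x_i=1$ and $x_{n+i}=u_i$ gives $F^{\rm cl}_{j;t}=\sum_af_a(1)u^a$, which is part 3. For an arbitrary pattern, (10) now says that $h=\tilde g_{j;t}$. This proves part 2. ∎

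**Example.** Let $B^0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $D=2I$ and $j=1$. Let $t$ be reached from $t_0$ by the edges $2,1$. Walking back from $t$, recursion (9) gives the supports $\{0\}$, $\{0,e_1\}$ and $\{0,e_1,e_1+e_2\}$, with all coefficients $1$. Here $\eta=0$ and $g=-e_1$. Thus $F_{1;t}=1+qZ_1+qZ^{e_1+e_2}$, as in [T, Table 1].

## 4. Proof of the Laurent phenomenon

This section uses only (1) and Section 2.

**Lemma 3.** *Let $s_0,s_1,s_2,s_3$ be a path with edge labels $k,l,k$, where $k\ne l$. Then $\mathcal T_{s_1}\cap\mathcal T_{s_3}\subset\mathcal T_{s_0}$.*

*Proof.* Write $M,\Lambda,b_i$ for the data at $s_1$. Put $R=\mathcal T_{s_0}$ and $\alpha^\pm=-e_k+[\pm b_k]_+$. Then $\alpha^+-\alpha^-=b_k$, and

$$X:=X_{k;s_0}=M(\alpha^+)+M(\alpha^-).$$

Choose $\varepsilon$ with $\varepsilon b_{kl}\ge0$, so that $\varepsilon b_{lk}\le0$. Since $b_k$ and $b_l$ are independent, there is a linear map $\omega:\mathbb Z^m\to\mathbb Z$ with $\omega(b_k)=0$ and $\omega(\varepsilon b_l)>0$.

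Grade $R$ by $\deg X_{i;s_0}=\omega(e_i)$ for $i\neq k$ and $\deg X=\omega(\alpha^+)=\omega(\alpha^-)$. The element $XM(e_k)$ is a $K$-combination of $M([b_k]_+)$ and $M([-b_k]_+)$. So $M(e_k)$ lies in $R$ and is homogeneous of degree $\omega(e_k)$. Hence:

$(*)$ If $c_k\ge0$, then $M(c)$ is a homogeneous element of $R$ of degree $\omega(c)$. If $c_k=0$, it is a unit of $R$.

Call a nonzero element of $R$ *good* if its component of lowest degree is a unit of $R$. Products of good elements are good.

*Step 1: every variable at $s_3$ is good.* For $i\ne k,l$, the variable $X_{i;s_3}=X_{i;s_0}$ is a homogeneous unit.

For the other two variables, let $E$ be the map for mutation at $s_1$ in direction $l$ with sign $\varepsilon$. Let $b'_k$ be the $k$th column at $s_2$. Our choice of sign and (3) give

$$(Ec)_k=c_k\ \text{ for all }c,\qquad Eb'_k=b_k+[\varepsilon b_{lk}]_+b_l=b_k .$$

By $(*)$, the variable $X_{l;s_3}=X_{l;s_2}=M(Ee_l)+M(Ee_l+\varepsilon b_l)$ is good.

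Next put $\beta^\pm=-e_k+[\pm b'_k]_+$, so that $\beta_l^\pm=[\mp b_{lk}]_+\ge0$. By (5) and (4),

$$X_{k;s_3}=\sum_{\pm}\sum_{p=0}^{\beta_l^\pm}\binom{\beta^\pm_l}{p}_{v^{d_l}}M(E\beta^\pm+p\varepsilon b_l).$$

The vectors $E\beta^\pm$ have $k$th coordinate $-1$, and $E\beta^+-E\beta^-=b_k$. So $E\beta^\pm=\delta+\alpha^\pm$ for a single vector $\delta$ with $\delta_k=0$. By (6), $\Lambda(\delta,\alpha^+)=\Lambda(\delta,\alpha^-)$. The two terms with $p=0$ therefore add up to a power of $v$ times $M(\delta)X$. This is a unit of $R$ of degree $\omega(E\beta^+)=\omega(E\beta^-)$.

Terms with $p\ge1$ occur only if $b_{lk}\ne0$, and then $\varepsilon b_{kl}\ge1$. Their exponents have $k$th coordinate $-1+p\varepsilon b_{kl}\ge0$. By $(*)$, they lie in $R$ and have higher degree. So $X_{k;s_3}$ is good.

*Step 2: clearing denominators.* Let $z\in\mathcal T_{s_1}\cap\mathcal T_{s_3}$. There is a product $G$ of variables at $s_3$ such that $Gz$ is a polynomial in those variables. By Step 1, $G$ is good and $Gz\in R$. By $(*)$, we also have $zU\in R$ for $U=M(re_k)$ with $r$ large.

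Since $U$ is homogeneous, $R/RU$ is a graded left $R$-module. A good element acts injectively on any graded module, as one sees from the components of lowest degree. But $G$ kills the class of $zU$, because $GzU\in RU$. Hence $zU\in RU$, and so $z\in R$. ∎

Now we prove $X_{j;t}\in\mathcal T_s$ by induction on the distance from $s$ to $t$. For distance at most $1$, it follows from (5). Otherwise, let the path from $s$ to $t$ begin with $s=s_0,s_1,s_2$ and labels $k,l$. Let $s_3$ be the neighbour of $s_2$ along the edge $k$. Both $s_1$ and $s_3$ are closer to $t$ than $s$ is. By induction and Lemma 3,

$$X_{j;t}\in\mathcal T_{s_1}\cap\mathcal T_{s_3}\subset\mathcal T_s .\qquad∎$$
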